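\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\rmd}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\curl}{\operatorname{curl}}
\def\Re{\textup{\textbf{Re}}}

\title[Drag reduction beyond the critical slip length]{Polymeric drag reduction and the inviscid limit\\ beyond the critical slip length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drivas and La described wall-grafted polymers by a dynamic boundary condition for the Navier-Stokes equations. They proved that the drag vanishes at high Reynolds number when the coating lets the fluid slip over a length much larger than the viscous scale $\Re^{-1}$. We show that in two dimensions such slip is not needed, provided the polymer stress also diffuses along the wall. The inviscid limit then holds for all smooth data and all finite times, at and beyond the critical slip length, and even when the steady slip length is zero. For a fixed coating, a vortex sheet of the full no-slip strength forms on the wall, yet in simply connected domains the friction and dissipation are $O(\Re^{-1/4})$. In a pressure-driven channel, the long-time friction factor of every solution is $O(1/\log\Re)$. The convergence rests on an inequality valid for every planar flow along an impermeable wall, no-slip included: a wall stress which does not oscillate on Kato's scale must vanish. We also show that bounded steady planar flows have no anomalous dissipation, for every slip length including zero.
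\end{abstract}

\maketitle

\section{Introduction}

Small amounts of polymer can greatly reduce the friction between a turbulent flow and its walls \cite{Lumley}. A basic mathematical question is which properties of the polymer force the drag to vanish as the Reynolds number grows. Drivas and La \cite{DL} studied this question for polymers attached to the wall at one end. In their analysis the drag is small because the coated wall is slippery. They left open the critical regime, in which the slip length is comparable to the thickness of the viscous sublayer. That regime is closely related to the unsolved inviscid limit problem for no-slip walls.

In this paper we identify a different mechanism, which does not require the mean flow to slip. A coating that responds slowly, and that spreads its stress along the wall, cannot follow the smallest and fastest eddies. We prove that in two dimensions this suffices to make the drag vanish.

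We use non-dimensional variables and put $\nu=\Re^{-1}$. The domain $\Omega$ is a smooth bounded domain of the plane, or of the cylinder $\mathbb{T}\times\mathbb{R}$. We write $\hat n$ for its outward normal, $\hat\tau=\hat n^\perp$, $u_\tau=u\cdot\hat\tau$, and $s$ for arclength on $\p\Omega$. The system is
\begin{align}
\p_t u^\nu+u^\nu\cdot\nabla u^\nu&=-\nabla p^\nu+\nu\Delta u^\nu+f,\qquad \nabla\cdot u^\nu=0 &&\text{in }\Omega\times(0,T),\label{NS}\\
u^\nu\cdot\hat n&=0&&\text{on }\p\Omega\times(0,T),\label{imp}\\
\Sigma^\nu:=-2\nu(D(u^\nu)\hat n)\cdot\hat\tau&=\sigma^\nu+\frac{\nu}{2R}u^\nu_\tau&&\text{on }\p\Omega\times(0,T),\label{wall}\\
\Big(\p_t+\frac1\lambda-\mu\p_s^2\Big)\sigma^\nu&=G\,u^\nu_\tau&&\text{on }\p\Omega\times(0,T).\label{poly}
\end{align}
Here $D(u)$ is the symmetric gradient, $f$ is a smooth body force, $\Sigma^\nu$ is the wall friction and $\sigma^\nu$ is the polymer stress. The polymers are initially at rest, $\sigma^\nu|_{t=0}=0$. The coating is described by
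\begin{itemize}
\item $R>0$, the size of the polymer,
\item $G>0$, the elastic modulus of the layer,
\item $\lambda\in(0,\infty]$, the relaxation time,
\item $\mu>0$, the diffusivity of the stress along the wall.
\end{itemize}
As in \cite{DL}, the polymer is small compared with the radius of curvature. We assume throughout that $R\le(1+4\max|\kappa|)^{-1}$, where $\kappa=\hat\tau\cdot\nabla\hat n\cdot\hat\tau$.

For $\mu=0$, the wall law \eqref{wall}--\eqref{poly} is that of \cite{DL}. The diffusion term is our only change to it, and is discussed in \S\ref{sec:model}. On a steady uniform stream the law reduces to the Navier condition
\begin{equation}\label{navier}
\Sigma^\nu=a\,u^\nu_\tau,\qquad a=G\lambda+\frac{\nu}{2R},
\end{equation}
whose slip length is $\nu/a$. The argument of \cite{DL} requires $a\to0$. The critical regime is $a\sim1$, and $\lambda=\infty$ gives slip length zero. Our main result, which combines Theorems \ref{IL}, \ref{rate} and \ref{channel} below, places no restriction on $\lambda$.

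\begin{thm*}
Let $u_0$ be smooth, divergence-free and tangent to $\p\Omega$, and let $T>0$. Let the parameters of the coating depend on $\nu$ in any way such that
\begin{equation}\label{delta}
\delta:=\frac{\nu}{R}+\nu R\Big(G^2+\frac G\mu\Big)\longrightarrow0 .
\end{equation}
Then the solution $u^\nu$ of \eqref{NS}--\eqref{poly} with data $u_0$ converges in $C([0,T];L^2(\Omega))$ to the Euler solution with the same data, and
\[
\int_0^T\!\!\int_{\p\Omega}|\Sigma^\nu|\,\rmd s\,\rmd t+\int_0^T\!\!\int_\Omega\nu|\nabla u^\nu|^2\,\rmd x\,\rmd t=O\Big(\frac1{\log(1/\delta)}\Big).
\]
If the parameters are fixed and $\Omega\subset\mathbb{R}^2$ is simply connected, the left side is $O(\Re^{-1/4})$. In a flat channel driven by a constant pressure gradient, the long-time friction factor of every solution is $O(1/\log(1/\delta))$.
\end{thm*}

For a fixed coating we have $\delta\sim\Re^{-1}$. For fixed $G$, the diffusivity may tend to zero almost as fast as $\nu^2$, if $R$ is taken slightly larger than $\nu$.

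Let us compare this with what is known. For the Navier condition with a fixed slip length, the vorticity stays bounded and the inviscid limit holds \cite{CMR,LLP}. The same is true for the fixed coatings of \cite{DL}. Convergence in energy persists for slip lengths $\nu^\gamma$ with $\gamma<1$ \cite{Paddick}; see also \cite{Demmel} for viscosity-dependent slip and unbounded data. In these regimes the stress is small because the friction coefficient is small. At the critical slip length, and for no-slip walls, unconditional convergence is known in special settings, such as symmetric flows, or short times and data of analytic type near the wall \cite{SC,Maekawa,Nguyen}. For Sobolev data the Prandtl expansion can fail \cite{GN}. Computations at the critical slip length indicate that the dissipation need not vanish \cite{NFS}; see \cite{CB} for a recent study of boundary-layer detachment.

Our theorem covers walls which are, at the Prandtl scale, indistinguishable from no-slip walls. For a fixed coating the slip velocity tends weakly to zero and the vorticity is unbounded (Corollary \ref{sheet}). We make no assumption that excludes separation. To our knowledge, this is the first inviscid limit theorem for general smooth data and arbitrary finite times in which the steady slip length is of order $\nu$ or smaller.

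The proof also gives information about uncoated walls. Kato \cite{Kato84} showed that the inviscid limit is equivalent to the vanishing of the dissipation in a layer of width $\nu$. Many refinements followed \cite{Wang,CKV,CEIV}. In particular, the limit is equivalent to the weak convergence of the wall stress to zero \cite{BT,Kelliher17}. Vasseur and Yang \cite{VY} bounded a locally averaged wall stress in weak $L^{3/2}$ by the dissipation, which limits the possible departure from the Euler flow but does not show that it vanishes. We prove that in two dimensions one need not assume that the stress is small. It is enough that it does not oscillate.

\begin{thm*}
For planar no-slip flows, if the wall stresses are relatively compact in $L^1(\p\Omega\times(0,T))$, then they tend to zero and the inviscid limit holds. The same is true if their increments over distances and times of order $\nu$ tend to zero in $L^2$.
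\end{thm*}

The precise statement is Theorem \ref{noslip}. The idea behind both results is as follows. The quantity $\theta=\nu\omega$, where $\omega$ is the vorticity, solves an advection-diffusion equation, and its boundary value is essentially the wall stress. Bounded dissipation forces $\theta$ to be small at distances $\gg\nu$ from the wall. If its boundary value were nonzero and nearly constant, there would be a sustained flux of $\theta$ away from the wall. By Hardy's inequality, such a flux costs a fixed amount of dissipation in \emph{each} dyadic layer that it crosses. When the stress is smooth over many dyadic scales, the total cost is too large.

The tools are classical: renormalization of the vorticity equation \cite{DiPernaLions} and Hopf's logarithmic cutoff \cite{Hopf}. Enstrophy balances have been used before to improve transport bounds for slip walls \cite{WD,DNN}, and to exclude anomalous dissipation away from walls \cite{AD,BLL}. The weak-$L^{3/2}$ scaling in our estimate is that of \cite{VY}. The new point is a gain over this scaling which depends only on the regularity of the wall stress.

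We do not settle the inviscid limit for no-slip walls, nor the unsteady critical problem with $\mu=0$. For bounded steady flows, however, we show in \S\ref{sec:steady} that the dissipation vanishes for both of these wall laws.

\section{Navier-Stokes -- Polymer system with stress diffusion}\label{sec:model}

\subsection{The wall law}

This subsection is formal and is not used in the proofs. In the notation of \cite{DL}, our parameters are $R=1/\boldsymbol\alpha$, $\lambda=\mathbf{Wi}$ and $G=\boldsymbol\alpha/\boldsymbol\tau$. The derivation there evaluates the fluid velocity at the anchor of each polymer. This presumes that the flow varies on scales much larger than $R$, and it is noted in \cite{DL} that the presumption fails once $R$ exceeds the viscous sublayer.

The free bead performs a Brownian motion, and wanders a distance of order $R$ along the wall in one relaxation time. The stress is therefore smeared over this distance. The simplest way to represent the effect is a diffusivity $\mu\sim R^2/\lambda$, which we adopt as a modeling assumption. A term of the same form arises if adsorbed anchors diffuse on the wall. It is the analogue of the stress diffusion used for polymers in the bulk \cite{EL,BS}.

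\begin{rem}[Scaling Limits]
Let $\mu=R^2/\lambda$ and $a_p=G\lambda$. Measure the size and relaxation time in viscous units, $R^+=R/\nu$ and $\lambda^+=\lambda/\nu$. Then
\[
\delta=\frac{1+a_p}{R^+}+\frac{a_p^2R^+}{(\lambda^+)^2}.
\]
At critical friction $a_p\sim1$, condition \eqref{delta} says that $R^+\gg1$ and $\lambda^+\gg\sqrt{R^+}$. The polymers must be long and slow in viscous units. The second requirement is reminiscent of Lumley's time criterion \cite{Lumley}.
\end{rem}

\subsection{Energetics and global strong solutions}

We drop the superscript $\nu$ when no confusion can arise. Let $\mathcal V$ be the space of divergence-free $H^1$ fields tangent to $\p\Omega$. For such fields, $2\|D(u)\|_{L^2}^2=\|\nabla u\|_{L^2}^2-\int_{\p\Omega}\kappa u_\tau^2$. If also $u\in H^2$, then $\omega=2(D(u)\hat n)\cdot\hat\tau+2\kappa u_\tau$ on $\p\Omega$ \cite[Lemma 2.1]{CMR}. Thus $\theta=\nu\omega$ satisfies
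\begin{equation}\label{theta}
\p_t\theta+u\cdot\nabla\theta-\nu\Delta\theta=\nu\curl f,\qquad \theta|_{\p\Omega}=-\Sigma+2\nu\kappa u_\tau .
\end{equation}
Under \eqref{wall}, the boundary value is
\begin{equation}\label{thetab}
\theta|_{\p\Omega}=-\sigma-\nu\beta u_\tau,\qquad \beta:=\frac1{2R}-2\kappa\in\Big[0,\frac1R\Big].
\end{equation}
We call $u$ a \emph{strong solution} of \eqref{NS}--\eqref{imp} if
\[
u\in C([0,T];\mathcal V)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2).
\]

\begin{prop}[Global Well-Posedness]\label{wp}
For $u_0\in\mathcal V$ and $T>0$, the system \eqref{NS}--\eqref{poly} has a unique strong solution, with $\sigma\in H^1(0,T;L^2(\p\Omega))\cap L^2(0,T;H^2(\p\Omega))$. If $u_0$ is smooth, then $u$ is bounded on $\Omega\times[0,T]$.
\end{prop}

The proof is standard and is given in Appendix \ref{app}. Multiplying \eqref{NS} by $u$ and \eqref{poly} by $\sigma/G$ gives
\begin{equation}\label{energy}
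\frac{\rmd}{\rmd t}\Big(\frac12\|u\|_{L^2(\Omega)}^2+\frac1{2G}\|\sigma\|_{L^2(\p\Omega)}^2\Big)+\varepsilon=\int_\Omega f\cdot u\,\rmd x,
\end{equation}
where the total dissipation is
\begin{align}
\varepsilon&:=2\nu\|D(u)\|^2_{L^2(\Omega)}+\int_{\p\Omega}\Big(\frac\nu{2R}u_\tau^2+\frac{\sigma^2}{G\lambda}+\frac\mu G|\p_s\sigma|^2\Big)\rmd s\nonumber\\
&\ \ge\nu\|\nabla u\|_{L^2(\Omega)}^2+\frac{\nu}{4R}\|u_\tau\|_{L^2(\p\Omega)}^2+\frac\mu G\|\p_s\sigma\|^2_{L^2(\p\Omega)} .\label{diss}
\end{align}
In particular $\nu\|u\|_{H^1}^2\le C\varepsilon$. Multiplying \eqref{poly} by $\p_t\sigma$ and by $-\mu\p_s^2\sigma$, we find, uniformly in $\lambda$,
\begin{equation}\label{maxreg}
\|\p_t\sigma\|_{L^2_{t,s}}+\mu\|\p_s^2\sigma\|_{L^2_{t,s}}+\mu^{1/2}\|\p_s\sigma\|_{L^\infty_tL^2_s}\le 3G\|u_\tau\|_{L^2_{t,s}} .
\end{equation}

\section{A bound on the wall stress in $2d$}

In this section no tangential boundary condition is imposed. For functions on $\p\Omega\times(0,T)$, we denote by $|\cdot|_p$ the $L^p$ norm for the time-averaged measure $\rmd s\,\rmd t/T$.

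Given a strong solution of \eqref{NS}--\eqref{imp}, put
\[
E=\fint_0^T\nu\|u\|_{H^1(\Omega)}^2\,\rmd t .
\]
For a comparison function $g\in H^1(\p\Omega\times(0,T))$, put
\begin{equation}\label{osc}
\mathcal O(g)=|\theta-g|_1+\nu|\p_tg|_1+\nu(1+|u|_2)|\p_sg|_2+\nu\Big(1+\|f\|_{C^1}+\frac{1+\|\omega_0\|_{L^1}}T\Big).
\end{equation}
This quantity is small when the wall stress is close to a function that varies little over lengths and times of order $\nu$. It does not require the stress itself to be small.

\begin{thm}[Wall Stress Bound]\label{key}
There are constants $C,N_0$, depending only on $\Omega$, with the following property. If $N\ge N_0$ and $\mathcal O(g)\le e^{-4N}$ for some $g$, then
\begin{equation}\label{keyineq}
|\theta|_1\le C\Big(\frac{E^{2/3}}{N^{1/3}}+\frac{1+E}N\Big).
\end{equation}
\end{thm}

Near the wall we use coordinates $(s,y)$, with $y=\operatorname{dist}(x,\p\Omega)$. Then $\rmd x=J\,\rmd s\,\rmd y$, where $J=1-\kappa y\in[\frac12,2]$. We extend $g$ to be independent of $y$, and set
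\[
z=\theta-g,\qquad \mathcal E=E+\frac{1+|g|_1}N,\qquad F_c(z)=\sqrt{c^2+z^2}-c\quad(c>0).
\]
The function $F_c$ is even and convex, with $|F_c'|\le1$, $F_c''\le1/c$ and $0\le F_c(z)\le|z|$. Throughout this section, $\lesssim$ hides constants depending only on $\Omega$. We use repeatedly that
\begin{equation}\label{thetaL2}
\fint_0^T\|\theta\|_{L^2(\Omega)}^2\,\rmd t\le2\nu E .
\end{equation}

\begin{lemma}[Entropy Dissipation]\label{entropy}
Under the hypotheses of Theorem \ref{key}, for every $c\ge1/N$,
\begin{equation}\label{ent}
\fint_0^T\!\!\int_{\p\Omega}\int_{\nu e^{-N}}^{\nu e^N}\Big(\nu F_c''(z)|\p_yz|^2+\frac{\nu}{Ny^2}F_c(z)\Big)\rmd y\,\rmd s\,\rmd t\lesssim\frac{\mathcal E}N .
\end{equation}
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1: The cutoff.}
Fix a smooth $\chi:\mathbb{R}\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
\[
\varphi(y)=\frac1N\log\Big(1+\frac{e^{2N}y}\nu\Big)\,\chi\Big(\frac1N\log\frac y\nu\Big).
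\]
It vanishes at $y=0$ and for $y\ge\ell:=\nu e^{2N}$. Since $\nu\le\mathcal O(g)\le e^{-4N}$, its support lies in the coordinate collar. Direct differentiation gives
\begin{equation}\label{phi}
\begin{gathered}
0\le\varphi\le5,\qquad y|\varphi'|+y^2|\varphi''|\lesssim\frac1N,\qquad\nu\varphi'(0)\le e^{2N},\\
\|\varphi'\|_{L^1}\lesssim1,\qquad\|\varphi'\|_{L^2}\lesssim e^N\nu^{-1/2}.
\end{gathered}
\end{equation}
Moreover $\varphi$ is concave on $[0,\nu e^N]$, and
\begin{equation}\label{phi2}
\varphi\ge1,\qquad-\varphi''\ge\frac1{4Ny^2}\qquad\text{for }\nu e^{-N}\le y\le\nu e^N .
\end{equation}

\noindent\textbf{Step 2: The renormalized equation.}
Write $F=F_c$. For a strong solution, $\theta\in L^2_tH^1\cap C_tL^2$ and $\p_t\theta\in L^2_tH^{-1}$. We may therefore test \eqref{theta} with $\varphi F'(z)\in L^2_tH^1_0$; the chain rule in time follows by mollification. Since $\nabla g\cdot\nabla\varphi=0$, we obtain
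\begin{multline}\label{renorm}
\frac{\rmd}{\rmd t}\int\varphi F(z)+\nu\int\varphi F''(z)\big(|\nabla z|^2+\nabla g\cdot\nabla z\big)+\nu\int\nabla\varphi\cdot\nabla F(z)\\
=\int F(z)\,u\cdot\nabla\varphi+\int\varphi F'(z)\big(\nu\curl f-\p_tg-u\cdot\nabla g\big).
\end{multline}
Because $\nabla g$ is tangential, $|\nabla z|^2+\nabla g\cdot\nabla z\ge|\p_yz|^2-\frac14|\nabla g|^2$. An integration by parts in $y$ gives
\[
\nu\int\nabla\varphi\cdot\nabla F(z)=-\nu\varphi'(0)\int_{\p\Omega}F(z)\,\rmd s-\nu\iint(J\varphi''-\kappa\varphi')F(z)\,\rmd y\,\rmd s .
\]
We now average \eqref{renorm} in time. On the left we keep the term containing $|\p_yz|^2$, and the term $-\nu J\varphi''F(z)$ on $y\le\nu e^N$. Both are nonnegative, and by \eqref{phi2} they control the left side of \eqref{ent}. It remains to bound the other terms.

\medskip
\noindent\textbf{Step 3: The flux.}
Split $F(z)=(F(z)-F(g))+F(g)$, and note that $|F(z)-F(g)|\le|\theta|$. The normal velocity $u\cdot\nabla y$ vanishes on the wall. By \eqref{phi}, \eqref{thetaL2} and Hardy's inequality,
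\begin{equation}\label{flux}
\fint_0^T\!\!\int|\theta|\,|u\cdot\nabla\varphi|\lesssim\frac1N\fint_0^T\|\theta\|_{L^2}\Big\|\frac{u\cdot\nabla y}y\Big\|_{L^2(y<\ell)}\lesssim\frac EN .
\end{equation}
By incompressibility, $\int F(g)\,u\cdot\nabla\varphi=-\int\varphi F'(g)\,u\cdot\nabla g$. We treat this together with the last term of \eqref{renorm}. Since $\|u\|_{L^2(y<\ell)}\lesssim\ell^{1/2}\|u\|_{L^2(\p\Omega)}+\ell\|\nabla u\|_{L^2}$,
\[
\fint_0^T\!\!\int\varphi|u||\nabla g|\lesssim\big(e^{2N}|u|_2+e^{3N}E^{1/2}\big)\,\nu|\p_sg|_2\lesssim e^{-N}(1+E).
\]

\noindent\textbf{Step 4: The remaining terms.}
The wall term is at most $e^{2N}|\theta-g|_1$. The terms containing $\p_tg$, $|\nabla g|^2$ and $f$ are bounded by a constant times
\[
e^{2N}\nu|\p_tg|_1+Ne^{2N}(\nu|\p_sg|_2)^2+\nu\|f\|_{C^1}.
\]
Using $F(z)\le|\theta|+|g|$, the curvature term and the part of the $\varphi''$ term with $y>\nu e^N$ are bounded by a constant times
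\[
\big(\nu e^NE^{1/2}+\nu|g|_1\big)+\big(e^{-3N/2}E^{1/2}+e^{-N}|g|_1\big).
\]
The term at time $T$ has a favorable sign. Since $\|g(0)\|_{L^1(\p\Omega)}\le|g|_1+T|\p_tg|_1$, the term at time $0$ is bounded by a constant times
\[
\frac\nu T\|\omega_0\|_{L^1}+e^{2N}\frac\nu T|g|_1+e^{2N}\nu|\p_tg|_1 .
\]
As $\mathcal O(g)\le e^{-4N}$, each of these expressions is $\lesssim e^{-N}(1+E+|g|_1)\lesssim\mathcal E/N$. Together with Step 3, this proves \eqref{ent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
For $N^{-2}\le M\le N$, let
\[
\langle h\rangle_M=\fint_0^T\!\!\int_{\p\Omega}\fint_{M\nu}^{2M\nu}h\,\rmd y\,\rmd s\,\rmd t .
\]
For $N_0$ large, all these layers lie in the range of integration in \eqref{ent}. Hence \eqref{thetaL2} and \eqref{ent} give
\begin{equation}\label{layers}
\langle\theta^2\rangle_M\lesssim\frac{\mathcal E}M,\qquad\langle F_c(z)\rangle_M\lesssim M\mathcal E\qquad(c\ge1/N).
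\end{equation}

\noindent\textbf{Step 1: Moderate values of the stress.}
Let $N^{-1}\le c\le N^2$, and put $\Lambda(z)=c\arctan(z/c)$. Then $\Lambda$ is odd and $1$-Lipschitz, with
\[
\Lambda^2\lesssim cF_c,\qquad(\Lambda')^2\le cF_c'' .
\]
Take $M=(N/c)^{1/2}\in[N^{-1/2},N]$. We compare $\Lambda(z)$ at heights of order $M\nu$ with its values at heights of order $M\nu/N$. The fundamental theorem of calculus, \eqref{ent} and \eqref{layers} give
\[
\langle\Lambda(z)^2\rangle_M\lesssim c\,\langle F_c(z)\rangle_{M/N}+cM\nu\fint_0^T\!\!\int_{\p\Omega}\int_{M\nu/N}^{2M\nu}F_c''(z)|\p_yz|^2\lesssim\frac{cM\mathcal E}N .
\]
Since $|\Lambda(g)|\le|\Lambda(z)|+|\theta|$, it follows that
\[
|\Lambda(g)|_2^2\lesssim\frac{cM\mathcal E}N+\frac{\mathcal E}M=2\mathcal E\Big(\frac cN\Big)^{1/2}.
\]
On $\{|g|>c\}$ we have $|\Lambda(g)|\ge\pi c/4$. Therefore, for the measure $\rmd s\,\rmd t/T$,
\begin{equation}\label{weak}
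\operatorname{meas}\{|g|>c\}\lesssim\frac{\mathcal E}{N^{1/2}c^{3/2}},\qquad N^{-1}\le c\le N^2 .
\end{equation}

\noindent\textbf{Step 2: Large values of the stress.}
We have $|g|\le|z|+|\theta|\le F_1(z)+1+\theta^2/|g|+|g|/4$. On $\{|g|>N^2\}$ this gives $|g|\lesssim F_1(z)+\theta^2/N^2$. Applying \eqref{layers} with $M=1/N$,
\begin{equation}\label{tail}
\big|g\,\mathbf 1_{\{|g|>N^2\}}\big|_1\lesssim\frac{\mathcal E}N .
\end{equation}

\noindent\textbf{Step 3: Conclusion.}
Put $c_0=(\mathcal E^2/N)^{1/3}$. Since $\mathcal E\ge1/N$, we have $c_0\ge1/N$. We integrate \eqref{weak} over $c_0<c<N^2$ and add \eqref{tail}:
\[
|g|_1\lesssim c_0+\frac{\mathcal E}{(Nc_0)^{1/2}}+\frac{\mathcal E}N\lesssim\frac{\mathcal E^{2/3}}{N^{1/3}}+\frac{\mathcal E}N\lesssim\frac{E^{2/3}}{N^{1/3}}+\frac{1+E+|g|_1}N .
\]
For $N_0$ large, the last occurrence of $|g|_1$ is absorbed on the left. Finally, $|\theta|_1\le|g|_1+e^{-4N}$.
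\end{proof}

\section{Inviscid limit and quantitative drag reduction}\label{sec:IL}

Let $u_0$ and $f$ be smooth, with $u_0\in\mathcal V$. Let $\bar u$ be the global smooth solution of the Euler equations with this data and force, and with $\bar u\cdot\hat n=0$ \cite{Kato67}.

\subsection{Convergence at and beyond the critical slip length}

\begin{thm}[Inviscid Limit and Drag Reduction]\label{IL}
There are constants $C,\delta_0>0$, depending only on $\Omega,T,u_0,f$, such that the following holds whenever $\delta\le\delta_0$. Let $u^\nu$ solve \eqref{NS}--\eqref{poly} with data $u_0^\nu\in\mathcal V$ satisfying $\|u_0^\nu-u_0\|_{L^2}\le1$ and $\nu\|\nabla u_0^\nu\|^2_{L^2}\le1$. Then
\[
\sup_{t\le T}\|u^\nu-\bar u\|_{L^2}^2+\int_0^T\!\varepsilon\,\rmd t+\int_0^T\!\!\int_{\p\Omega}|\Sigma^\nu|\,\rmd s\,\rmd t\le C\Big(\|u_0^\nu-u_0\|_{L^2}^2+\frac1{\log(1/\delta)}\Big).
\]
\end{thm}

\begin{proof}
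\noindent\textbf{Step 1: Relative energy.}
Let $w=u^\nu-\bar u$. Subtracting the equations and using \eqref{wall}--\eqref{poly}, we find
\[
\frac{\rmd}{\rmd t}\Big(\frac12\|w\|_{L^2}^2+\frac{\|\sigma\|_{L^2}^2}{2G}\Big)+\varepsilon=-\int_\Omega w\cdot\nabla\bar u\cdot w+2\nu\int_\Omega D(u^\nu):D(\bar u)+\int_{\p\Omega}\Sigma\,\bar u_\tau .
\]
By \eqref{theta} and \eqref{diss}, the right side is at most $C\|w\|_{L^2}^2+\frac12\varepsilon+C\nu+C\|\theta\|_{L^1(\p\Omega)}$. Gr\"onwall's inequality gives
\begin{equation}\label{rel}
\sup_{t\le T}\Big(\|w\|_{L^2}^2+\frac{\|\sigma\|_{L^2}^2}G\Big)+\int_0^T\!\varepsilon\,\rmd t\le C\big(\|w(0)\|_{L^2}^2+\nu+|\theta|_1\big).
\end{equation}

\noindent\textbf{Step 2: The polymer stress does not oscillate.}
Write $\bar\varepsilon=\fint_0^T\varepsilon\,\rmd t$. By \eqref{diss} and \eqref{maxreg},
\[
E\le C\bar\varepsilon,\qquad|u|_2^2\le\frac{4R\bar\varepsilon}\nu,\qquad|\p_s\sigma|_2^2\le\frac{G\bar\varepsilon}\mu,\qquad|\p_t\sigma|_2\le3G|u|_2 .
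\]
Take $g=-\sigma$. Using \eqref{thetab} and $\nu\le R\le1$, we obtain
\begin{gather*}
|\theta-g|_1\le C\Big(\frac{\nu\bar\varepsilon}R\Big)^{1/2},\qquad\nu|\p_tg|_1\le CG(\nu R\bar\varepsilon)^{1/2},\\
\nu(1+|u|_2)|\p_sg|_2\le C(1+\bar\varepsilon)\Big(\frac{\nu RG}\mu\Big)^{1/2}.
\end{gather*}
Since $\nu\le\delta$, this proves, with $C$ depending only on $\Omega$ and $f$, that
\begin{equation}\label{Osigma}
\mathcal O(-\sigma)\le C(1+\bar\varepsilon)\,\delta^{1/2}+\frac\nu T\big(1+\|\omega_0^\nu\|_{L^1}\big).
\end{equation}

\noindent\textbf{Step 3: Closing the estimate.}
The balance \eqref{energy} gives $\bar\varepsilon\le C$. Also $\nu\|\omega_0^\nu\|_{L^1}\le C\nu^{1/2}$. So $\mathcal O(-\sigma)\le\delta^{1/4}$ if $\delta_0$ is small. Theorem \ref{key} applies with $N=\frac1{16}\log(1/\delta)$, and Young's inequality gives, for any $\eta>0$,
\[
|\theta|_1\le\eta\bar\varepsilon+C_\eta/N .
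\]
For $\eta$ small, the first term is absorbed in \eqref{rel}. This bounds $w$ and $\varepsilon$, and then $|\theta|_1$. Finally, $|\Sigma|_1\le|\theta|_1+C\nu^{1/2}$.
\end{proof}

The next corollary shows that the convergence is not due to a weak boundary layer.

\begin{cor}[Formation of a Vortex Sheet]\label{sheet}
Fix $R,G,\lambda,\mu$, and let $u_0^\nu=u_0$. Then $u_\tau^\nu\to0$ in distributions on $\p\Omega\times(0,T)$. For every $\phi\in C_c^\infty(\overline\Omega\times(0,T))$,
\[
\int_0^T\!\!\int_\Omega\omega^\nu\phi\longrightarrow\int_0^T\!\!\int_\Omega(\curl\bar u)\,\phi-\int_0^T\!\!\int_{\p\Omega}\bar u_\tau\phi .
\]
In particular, $\omega^\nu$ is unbounded in $L^p(\Omega\times(0,T))$ for every $p>1$, unless $\bar u$ vanishes on the wall.
\end{cor}

\begin{proof}
By \eqref{rel}, $\sigma^\nu\to0$ in $L^\infty_tL^2_s$. The first claim then follows from \eqref{poly}. For the second, pass to the limit in $\int_\Omega\omega^\nu\phi=-\int_\Omega u^\nu\cdot\nabla^\perp\phi+\int_{\p\Omega}u^\nu_\tau\phi$.
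\end{proof}

This is the same vortex sheet that characterizes the inviscid limit for no-slip walls \cite{Kelliher08}.

\subsection{An algebraic drag law for a fixed coating}

\begin{thm}[Rate of Drag Reduction]\label{rate}
Let $\Omega\subset\mathbb{R}^2$ be simply connected. Fix $R,G,\lambda,\mu$, and let $u_0^\nu=u_0$. Then, as $\Re\to\infty$,
\[
\sup_{t\le T}\|u^\nu-\bar u\|_{L^2}^2+\int_0^T\!\varepsilon\,\rmd t+\|\Sigma^\nu\|_{L^2(\p\Omega\times(0,T))}=O(\Re^{-1/4}).
\]
\end{thm}

\begin{proof}
Here $\lesssim$ hides constants independent of $\nu$. Let $S=\|\theta\|_{L^2(\p\Omega\times(0,T))}$. By \eqref{rel} and \eqref{theta}, it suffices to prove $S\lesssim\nu^{1/4}$. We may assume that $S\ge\nu^{1/4}$, so that $B:=S^{1/2}\nu^{-1/8}\ge1$.

\medskip
\noindent\textbf{Step 1: Bounds in terms of $S$.}
From \eqref{rel},
\begin{equation}\label{R1}
\|w\|_{L^\infty_tL^2}^2+\nu\|u\|_{L^2_tH^1}^2+\|\sigma\|_{L^\infty_tL^2}^2+\|\sigma\|_{L^2_tH^1}^2\lesssim S .
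\end{equation}
The trace inequality gives $\|u_\tau\|_{L^2_{t,s}}^2\lesssim1+\|w\|_{L^\infty_tL^2}\|w\|_{L^2_tH^1}\lesssim S\nu^{-1/2}$. Then \eqref{maxreg} and interpolation yield
\begin{equation}\label{R2}
\|\p_t\sigma\|_{L^2_{t,s}}\|u_\tau\|_{L^2_{t,s}}\lesssim S\nu^{-1/2},\qquad\|\sigma\|_{L^\infty_{t,s}}+\|\sigma\|_{L^2_tH^1}^{1/2}\|\sigma\|_{L^2_tH^2}^{1/2}\lesssim B .
\end{equation}
By Proposition \ref{wp}, $u$ is bounded. The maximum principle for \eqref{theta}--\eqref{thetab} gives $\|\theta\|_{L^\infty_{t,x}}\lesssim B+\nu\|u\|_{L^\infty_{t,x}}$. This use of the maximum principle follows \cite{LLP,DL}. The local gradient estimate for the stream function gives
\[
\|u\|_{L^\infty}\lesssim r\|\omega\|_{L^\infty}+r^{-1}\|u\|_{L^2}\qquad(0<r\le1).
\]
Since $\|u\|_{L^2}\lesssim1$, we have $\|u\|_{L^\infty}\lesssim1+\|\omega\|_{L^\infty}^{1/2}$. Hence
\begin{equation}\label{R3}
\|\theta\|_{L^\infty_{t,x}}\lesssim B,\qquad\|u\|_{L^\infty_{t,x}}\lesssim(B/\nu)^{1/2}.
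\end{equation}

\noindent\textbf{Step 2: The enstrophy balance.}
Let $h$ be the harmonic extension of $\theta|_{\p\Omega}$, and put $z=\theta-h\in H_0^1$. We multiply \eqref{NS} by $-\nu\nabla^\perp z$, which is divergence-free and tangent to the wall. Since $\Omega$ is simply connected, $\nabla^\perp h$ is a gradient. Therefore
\[
-\nu\int_\Omega\p_tu\cdot\nabla^\perp z=-\nu\int_\Omega\p_tu\cdot\nabla^\perp\theta=\frac12\frac{\rmd}{\rmd t}\|\theta\|_{L^2}^2-\nu\int_{\p\Omega}\theta\,\p_tu_\tau .
\]
Inserting \eqref{thetab}, we arrive at
\begin{multline}\label{enstrophy}
\frac{\rmd}{\rmd t}\Big(\frac12\|\theta\|_{L^2}^2+\frac{\nu^2}2\int_{\p\Omega}\beta u_\tau^2+\nu\int_{\p\Omega}\sigma u_\tau\Big)+\nu\|\nabla z\|_{L^2}^2\\
=\nu\int_{\p\Omega}u_\tau\p_t\sigma-\int_\Omega\theta\,u\cdot\nabla h+\nu\int_\Omega z\curl f .
\end{multline}
The time derivatives of the traces are justified by mollifying in time.

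We integrate \eqref{enstrophy} over $(0,T)$. The initial terms are $O(\nu^2)$. At time $T$ we use $\|u_\tau\|_{L^2(\p\Omega)}\lesssim\|u\|_{H^1}^{1/2}\lesssim(\|\theta\|_{L^2}/\nu)^{1/2}$, so that
\[
\nu\Big|\int_{\p\Omega}\sigma u_\tau\Big|\le\frac14\|\theta\|_{L^2}^2+C(\nu S)^{2/3},\qquad(\nu S)^{2/3}\le\nu^{1/2}S .
\]
By \eqref{R2}, the first term on the right of \eqref{enstrophy} contributes $O(\nu^{1/2}S)$. The last term is at most $\frac\nu2\|\nabla z\|_{L^2}^2+C\nu$.

For the middle term write $h=h_1+h_2$, where $h_1$ extends $-\sigma$ and $h_2$ extends $-\nu\beta u_\tau$. Elliptic regularity, Agmon's inequality and \eqref{R1}--\eqref{R2} give
\[
\|\nabla h_1\|_{L^2_{t,x}}\lesssim S^{1/2},\qquad\|\nabla h_1\|_{L^2_tL^\infty}\lesssim B,\qquad\|\nabla h_2\|_{L^2_{t,x}}+\|\theta\|_{L^2_{t,x}}\lesssim(\nu S)^{1/2}.
\]
We split $u=\bar u+w$ in the term with $h_1$, and use \eqref{R3} in the term with $h_2$:
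\[
\int_0^T\!\!\int_\Omega|\theta\,u\cdot\nabla h|\lesssim(\nu S)^{1/2}\big(S^{1/2}+S^{1/2}B\big)+\nu S\,(B/\nu)^{1/2}\lesssim\nu^{1/2}SB .
\]
Thus $\nu\|\nabla z\|_{L^2_{t,x}}^2\lesssim\nu^{1/2}SB$. Adding the bounds for $\nabla h$ and $\theta$, we get
\[
\nu\|\theta\|_{L^2_tH^1}^2\lesssim\nu^{1/2}SB .
\]

\noindent\textbf{Step 3: Conclusion.}
By the trace inequality,
\[
S^4\lesssim\|\theta\|_{L^2_{t,x}}^2\|\theta\|_{L^2_tH^1}^2\lesssim\nu^{1/2}S^2B=\nu^{3/8}S^{5/2}.
\]
Hence $S\lesssim\nu^{1/4}$.
\end{proof}

\subsection{The long-time friction factor in a channel}

The constant in Theorem \ref{key} does not depend on $T$. We can therefore apply it to long-time averages, where no comparison with an Euler flow is available.

Let $\Omega=\mathbb{T}\times(0,1)$ and $f=e_1$, a unit pressure gradient. Then $\nu^{-1}$ is, up to a constant, the friction Reynolds number. Define the mean velocity $U_T=\fint_0^T\fint_\Omega u_1\,\rmd x\,\rmd t$. The friction factor is a fixed multiple of $U_T^{-2}$. For no-slip walls, the background method bounds it by a constant \cite{CD}.

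\begin{thm}[Friction Law]\label{channel}
There are $c,\delta_0>0$, depending only on the period of the channel, such that for $\delta\le\delta_0$ every strong solution of \eqref{NS}--\eqref{poly} satisfies
\[
\liminf_{T\to\infty}U_T\ge c\sqrt{\log(1/\delta)} .
\]
\end{thm}

\begin{proof}
Since $\nu\|u\|_{L^2}^2\le C\varepsilon$, the balance \eqref{energy} shows that the energy grows at most linearly in time. So $\|u(T)\|_{L^2}=o(T)$. As $T\to\infty$, the energy and momentum balances give
\[
\bar\varepsilon\le|\Omega|U_T+o(1),\qquad|\theta|_1=|\Sigma|_1\ge|\Omega|-o(1).
\]
Put $N=\frac1{16}\log(1/\delta)$. It suffices to show that $\bar\varepsilon\ge cN^{1/2}$ for all large $T$. Suppose that $\bar\varepsilon\le N^{1/2}$, since otherwise there is nothing to prove. For $\delta_0$ small and $T$ large, \eqref{Osigma} gives $\mathcal O(-\sigma)\le e^{-4N}$. By Theorem \ref{key},
\[
\tfrac12|\Omega|\le C\big(\bar\varepsilon^{\,2/3}N^{-1/3}+N^{-1/2}\big).
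\]
This implies $\bar\varepsilon\ge cN^{1/2}$ when $N$ is large.
\end{proof}

\begin{rem}[Drag Reduction without Slip]
When $\lambda=\infty$, the laminar flow in the coated channel is exactly the no-slip Poiseuille flow. The coating gives this flow no advantage. Nevertheless, Theorem \ref{channel} forces the friction factor of all solutions to zero.
\end{rem}

\subsection{No-slip walls}

\begin{thm}[Criterion for No-Slip Walls]\label{noslip}
Let $u^\nu$ be strong solutions of \eqref{NS} with $u^\nu=0$ on $\p\Omega$. Suppose that $u_0^\nu\to u_0$ in $L^2$ and $\nu\|\omega_0^\nu\|_{L^1}\to0$. Assume that there are $g^\nu\in H^1(\p\Omega\times(0,T))$ with
\begin{equation}\label{crit}
|\nu\omega^\nu-g^\nu|_1+\nu|\p_tg^\nu|_1+\nu|\p_sg^\nu|_2\longrightarrow0 .
\end{equation}
Then $\nu\omega^\nu\to0$ in $L^1(\p\Omega\times(0,T))$, the dissipation vanishes, and $u^\nu\to\bar u$ in $C([0,T];L^2)$.

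Condition \eqref{crit} holds in each of the following cases:
\begin{enumerate}
\item the traces $\nu\omega^\nu$ are relatively compact in $L^1(\p\Omega\times(0,T))$;
\item their $L^2$ modulus of continuity in $(s,t)$, evaluated at the scale $\nu$, tends to zero.
\end{enumerate}
\end{thm}

\begin{proof}
The energy balance bounds $E$, and \eqref{crit} gives $\mathcal O(g^\nu)\to0$. Hence $|\theta|_1\to0$ by Theorem \ref{key}. The derivation of \eqref{rel} applies with $u_\tau=0$, with $\varepsilon=\nu\|\nabla u\|_{L^2}^2$, and without the term in $\sigma$. This gives the other conclusions.

In case (1), choose for each $j$ a finite set of smooth functions which approximates all the traces to within $1/j$ in $L^1$. Then let $j$ tend to infinity slowly enough as $\nu\to0$. In case (2), take for $g^\nu$ a mollification at scale $\nu$, using one-sided averages in time near $t=0$ and $t=T$.
\end{proof}

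Consequently, if the inviscid limit fails for such a sequence of planar no-slip flows, then the wall stress has non-vanishing mean-square increments at Kato's scale.

\section{Steady flows}\label{sec:steady}

For steady flows no diffusion of the stress is needed. Steady solutions of the law of \cite{DL} satisfy the Navier condition \eqref{navier}. The following theorem therefore covers that law for all values of its parameters, as well as no-slip walls. The proof uses cutoffs that are constant on streamlines, in the spirit of Prandtl and Batchelor \cite{Batchelor}.

\begin{thm}[No Anomalous Dissipation]\label{steady}
Let $u$ be a smooth steady solution of \eqref{NS}--\eqref{imp} with $\Sigma=a\,u_\tau$, where $a\in[0,\infty]$ and $a=\infty$ means no-slip. Put $U=\|u\|_{L^\infty}$ and $A=\|f\|_{C^1}$. Then the total dissipation satisfies
\[
\int_\Omega f\cdot u\,\rmd x\le C\big(\nu^{1/3}U^{4/3}A^{2/3}+\nu U^2\big),
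\]
where $C$ depends only on $\Omega$.
\end{thm}

\begin{proof}
We may assume that $U,A>0$. Write $u=\nabla^\perp\psi$. The stream function takes finitely many values on $\p\Omega$; let $d(\psi)$ be the distance of $\psi$ to this set. Fix $r>0$. Choose $\chi(\psi)$ equal to $1$ for $d\le r$ and to $0$ for $d\ge2r$. Choose $\eta(\psi)$ equal to $0$ for $d\le r/2$ and to $1$ for $d\ge r$. Both take values in $[0,1]$ and have derivatives $O(1/r)$.

Put $Y=\int_{\p\Omega}(a-2\nu\kappa)u_\tau^2\ge-C\nu U^2$, with $Y=0$ if $a=\infty$. The energy balance reads $\int f\cdot u=\nu\int\omega^2+Y$.

\medskip
\noindent\textbf{Step 1: Streamlines near the wall values.}
Multiply \eqref{NS} by $\chi^2u=\nabla^\perp\Psi(\psi)$, where $\Psi'=\chi^2$ and $|\Psi|\le Cr$. The nonlinear and pressure terms vanish, because this field is divergence-free, tangent to the wall and parallel to $u$. We obtain
\[
\nu\int\chi^2\omega^2+Y=-2\nu\int\chi\chi'\omega|u|^2+\int f\cdot\nabla^\perp\Psi(\psi).
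\]
After an integration by parts, the last term is $O(rA)$. Young's inequality and the lower bound on $Y$ give
\begin{equation}\label{near}
\nu\int\chi^2\omega^2+Y\lesssim\frac{\nu U^4}{r^2}+rA+\nu U^2 .
\end{equation}

\noindent\textbf{Step 2: The other streamlines.}
Let $Z=\int\eta^2\omega^2$. Multiply the vorticity equation by $\eta^4\omega$. The function $\eta(\psi)$ vanishes near the wall and is constant on streamlines, so there is no boundary term and no transport term. Thus
\[
\|\eta^2\nabla\omega\|_{L^2}^2\lesssim\frac{U^2Z}{r^2}+\frac{AZ^{1/2}}\nu .
\]
On the other hand,
\[
Z=-\int u\cdot\nabla^\perp(\eta^2\omega)\lesssim U\|\eta^2\nabla\omega\|_{L^2}+\frac{U^2Z^{1/2}}r .
\]
Combining the two gives $Z\lesssim U^4/r^2+U^{4/3}(A/\nu)^{2/3}$. Since $\chi^2+\eta^2\ge1$, adding $\nu Z$ to \eqref{near} and choosing $r=(\nu U^4/A)^{1/3}$ proves the theorem.
\end{proof}

\section{Discussion}

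We have shown that, in two dimensions, a polymer coating eliminates the wall drag at high Reynolds number without letting the mean flow slip. It suffices that the coating cannot follow velocity fluctuations at the scale of the viscous sublayer. The relevant properties of the polymer are its memory and its spatial extent. Neither is visible in the steady slip length.

Several questions remain. The first is whether Theorem \ref{IL} holds for $\mu=0$ at critical friction. Memory alone makes the stress smooth in time, but our argument does not exclude a stationary pattern of wavelength $\nu$ along the wall. We also keep the condition $R\gg\nu$ of \cite{DL}; when $R\sim\nu$, the solvent term in \eqref{wall} is itself a critical Navier friction. The second question is whether the logarithm in Theorem \ref{channel} can be replaced by a power. We do not claim that any of our rates is sharp. Finally, the proof of Theorem \ref{key} depends on the absence of vortex stretching, and we have no analogue of it in three dimensions.

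\appendix

\section{Proof of Proposition \ref{wp}}\label{app}

Here all parameters are fixed. Let $P$ be the Leray projection. Let $\mathcal A$ be the positive self-adjoint operator associated with the coercive form $2\int_\Omega D(u):D(v)+\frac1{2R}\int_{\p\Omega}u_\tau v_\tau$ on $\mathcal V$. By the regularity theory for the Stokes system with Navier conditions \cite{SS}, its domain is contained in $H^2$. Moreover, the solution $\xi$ of the homogeneous stationary Stokes equations with boundary conditions \eqref{imp}--\eqref{wall}, for a given $\sigma$, satisfies
\[
\|\xi\|_{H^1}\le C\|\sigma\|_{L^2},\qquad\|\xi\|_{H^2}\le C\|\sigma\|_{H^{1/2}} .
\]

Galerkin approximations of $u$, coupled to \eqref{poly}, obey \eqref{energy} and \eqref{maxreg}. They converge along a subsequence to a global weak solution. The energy estimate for the difference of two solutions, with Ladyzhenskaya's inequality, gives uniqueness.

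By \eqref{maxreg}, $\sigma$ has the stated regularity. So $\xi\in H^1_tH^1\cap L^\infty_tH^2$, with $\xi(0)=0$. The difference $v=u-\xi$ solves
\[
\p_tv+\nu\mathcal Av+P\big((v+\xi)\cdot\nabla(v+\xi)\big)=Pf-\p_t\xi,\qquad v(0)=u_0 .
\]
Test the Galerkin approximations of this equation with $\mathcal Av$, and use
\[
\|v\cdot\nabla v\|_{L^2}\le C\|v\|_{L^2}^{1/2}\|v\|_{H^1}\|\mathcal Av\|_{L^2}^{1/2}.
\]
Gr\"onwall's inequality and uniqueness show that $u$ is a strong solution.

Now let $u_0$ be smooth. It can be corrected to satisfy the boundary condition of $\mathcal A$ by a layer of width $\rho$, whose $L^2$ norm is $O(\rho^{3/2})$ and whose $H^2$ norm is $O(\rho^{-1/2})$. By interpolation, $u_0$ lies in the domain of $\mathcal A^{5/8}$. For a strong solution, $u\cdot\nabla u\in L^8_tL^2$. Also $\p_t\xi\in L^2_t\mathcal V$. Duhamel's formula then bounds $\mathcal A^{5/8}v$ in $L^\infty_tL^2$. Hence $v\in L^\infty_tH^{5/4}$, and $u$ is bounded. \qed

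\end{document}
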